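\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dD}{{\partial\mathbb D}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\sco}{{\rm sc}}
\newcommand{\pp}{{\rm pp}}
\newcommand{\ess}{{\rm ess}}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
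\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Absolute continuity for reflectionless operators]
{An Elementary Proof of Absolute Continuity for Reflectionless Jacobi, CMV,
and Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Gesztesy and Zinchenko that a
Jacobi, CMV, or Schr\"odinger operator which is reflectionless on a homogeneous
set $\cE$ has purely absolutely continuous spectrum of multiplicity two there.
The proof compares a Herglotz function $F$ with $-1/F$ by means of the
Cauchy--Schwarz inequality. It needs no Blaschke-type condition and also
applies to weakly homogeneous sets.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns Jacobi and CMV operators on $\bbZ$ and Schr\"odinger
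operators on $\bbR$ that are reflectionless on a homogeneous part $\cE$ of their
essential spectrum. Gesztesy and Zinchenko \cite[Theorems 2.4, 3.5, 4.5]{GZ09}
proved that the spectrum on $\cE$ is purely absolutely continuous and of
multiplicity two, provided that $\cE$ is separated from the remaining essential
spectrum and the eigenvalues near $\cE$ obey a Blaschke-type condition. We give
a short proof of all three theorems, in which the Blaschke-type condition plays
no role.

Homogeneous sets go back to Carleson \cite{Ca83}. Reflectionless operators
include the periodic and finite-gap ones, and they arise from general absolutely
continuous spectra through the theorems of Kotani \cite{Ko84} and Remling
\cite{Re11}. The case in which $\cE$ is the entire spectrum was treated by Sodin
and Yuditskii \cite{SY95}, \cite{SY97}, Gesztesy and Yuditskii \cite{GY06}, and
Peherstorfer and Yuditskii \cite{PY06}.

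The difficulty lies in excluding singular spectrum on $\cE$, and we know of
three earlier ways to do so. The proof in \cite{GZ09} rests on a lemma of
Peherstorfer and Yuditskii \cite{PY03}, obtained from the Fuchsian
uniformization of the complement of $\cE$ and the Direct Cauchy Theorem.
Poltoratski, Simon, and Zinchenko \cite{PSZ10} estimate the distribution
function of the Hilbert transform of a singular measure. The shortest of the
three, and the work closest to ours, is that of Poltoratski and Remling
\cite[Theorem 1.1(a)]{PR09}. They removed the Blaschke-type condition and
relaxed homogeneity to weak homogeneity, so these two improvements are due to
them. Their argument factors the square of a Herglotz function through the
exponential representation, and then repeatedly applies Poltoratski's theorem
\cite{Po94} (see also \cite{JL04}) on the limits of ratios of Cauchy transforms
almost everywhere with respect to a singular measure.

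None of these tools is used below. To describe the argument, let $F$ be a
Herglotz function whose boundary values are purely imaginary a.e.\ on $\cE$, and
let $\mu$ and $\nu$ be the measures of $F$ and $-1/F$. For each bounded open
interval $I$,
\begin{equation}\label{1.1}
\mu(I)\,\nu(I)\le |I|^2
\quad\text{and}\quad
|\cE\cap I|^2\le \pi^2\mu_{\ac}(I)\,\nu(I).
\end{equation}
The first inequality comes from evaluating $F$ and $-1/F$ at one point above
$I$. The second is the Cauchy--Schwarz inequality, since the densities of $\mu$
and $\nu$ on $\cE$ have product $\pi^{-2}$. Eliminating $\nu$, one sees that if
$\cE$ fills a fixed proportion of $I$, then $\mu_{\ac}$ accounts for a fixed
proportion of $\mu(I)$. This leaves no room for singular mass on $\cE$.

Both inequalities are of a familiar kind. The first is the two-weight $A_2$
condition from the theory of rank-one perturbations; see Liaw and Treil
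\cite[Sect.\ 6]{LT20} and Liaw, Saksman, and Treil \cite[Sect.\ 7]{LST26}. The
second imitates the usual proof that an $A_2$ weight is doubling. The
contribution of this paper is the observation that together they settle the
reflectionless problem, which we have not seen elsewhere.

Section \ref{s2} contains the main estimate, Lemma \ref{l2.4}, and its
application to Jacobi operators. Sections \ref{s3} and \ref{s4} deduce the CMV
and Schr\"odinger cases. Appendices \ref{A} and \ref{B} state the results we
quote, namely the basic properties of Herglotz functions and the
Weyl--Titchmarsh spectral representations. These hold for all operators in the
three classes and have nothing to do with reflectionlessness.

Throughout, $|\cdot|$ applied to a set and the phrase a.e.\ refer to Lebesgue
measure. We write $\sigma_{\pp}$ for the set of eigenvalues, without taking the
closure, since eigenvalues are allowed to accumulate at $\cE$.

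%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflectionless Jacobi Operators}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $a,b\in\ell^\infty(\bbZ)$ with $a(n)>0$ and $b(n)\in\bbR$, and let $H$ be
the self-adjoint operator in $\ell^2(\bbZ)$ given by
\begin{equation}\label{2.1}
(Hf)(n)=a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n).
\end{equation}
For $z$ in the open upper half-plane $\bbC_+$, let $\psi_\pm(z,\cdot)$ be
nonzero solutions of the difference equation $H\psi=z\psi$ that are square
summable at $\pm\infty$. The Weyl--Titchmarsh functions at $n_0\in\bbZ$, denoted
by $M_\pm(z,n_0)$ in \cite{GZ09}, are
\begin{equation}\label{2.2}
m_\pm(z)=-a(n_0)\frac{\psi_\pm(z,n_0+1)}{\psi_\pm(z,n_0)}.
\end{equation}

\begin{definition}\label{d2.1}
The upper density of a Borel set $\cE\subseteq\bbR$ at $\la\in\bbR$ is
\begin{equation}\label{2.3}
d_\cE(\la)=\limsup_{\delta\downarrow0}
\frac{|\cE\cap(\la-\delta,\la+\delta)|}{2\delta}.
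\end{equation}
Following \cite{PR09}, a nonempty Borel set $\cE$ is called weakly homogeneous
if $d_\cE(\la)>0$ for every $\la\in\cE$. A nonempty closed set $\cE$ is called
homogeneous if there are $\varepsilon,\delta_0>0$ with
$|\cE\cap(\la-\delta,\la+\delta)|\ge\varepsilon\delta$ for all $\la\in\cE$ and
$0<\delta<\delta_0$.
\end{definition}

Every homogeneous set is weakly homogeneous. The function $d_\cE$ is Borel
measurable, because the quotient in \eqref{2.3} is continuous in $(\la,\delta)$.

\begin{definition}\label{d2.2}
The operator $H$ is reflectionless on $\cE$ if, for some $n_0\in\bbZ$,
\begin{equation}\label{2.4}
m_+(\la+i0)=\ol{m_-(\la+i0)}\quad\text{for a.e.\ }\la\in\cE.
\end{equation}
\end{definition}

\begin{hypothesis}\label{h2.3}
The set $\cE\subset\bbR$ is weakly homogeneous, and
\begin{enumerate}[$(i)$]
\item $H$ is reflectionless on $\cE$;
\item $\sigma_{\ess}(H)\setminus\cE$ is closed $($possibly empty$)$.
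\end{enumerate}
\end{hypothesis}

This is implied by \cite[Hypothesis 2.3]{GZ09}, which asks in addition that
$\cE$ be compact and homogeneous (with $\delta_0=\diam\cE$) and that the
Blaschke-type condition hold.

The next lemma is the heart of the paper. Its last assertion is
\cite[Theorem 1.1(a)]{PR09}.

\begin{lemma}\label{l2.4}
Let $F$ be a Herglotz function with measure $\mu$, and let $\cE\subseteq\bbR$ be
a Borel set such that $\Re F(\la+i0)=0$ for a.e.\ $\la\in\cE$. Then every
bounded open interval $I$ satisfies
\begin{equation}\label{2.5}
|\cE\cap I|^2\,\mu(I)\le\pi^2|I|^2\,\mu_{\ac}(I).
\end{equation}
Consequently, $\mu$ is absolutely continuous on the set
$\{\la\in\bbR\,|\,d_\cE(\la)>0\}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the measure of the Herglotz function $-1/F$. Write $I=(x-y,x+y)$
and $z=x+iy$. By the Poisson representation \eqref{A.1},
\[
|F(z)|\ge\Im F(z)\ge\int_I\frac{y\,d\mu(\la)}{(\la-x)^2+y^2}
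\ge\frac{\mu(I)}{|I|}.
\]
In the same way, $1/|F(z)|\ge\nu(I)/|I|$. The product of these two bounds is
\begin{equation}\label{2.6}
\mu(I)\,\nu(I)\le|I|^2.
\end{equation}
For a.e.\ $\la\in\cE$ we have $F(\la+i0)=iw(\la)$ with $0<w(\la)<\infty$, and so
$-1/F(\la+i0)=i/w(\la)$. The Cauchy--Schwarz inequality and \eqref{A.2} give
\begin{equation}\label{2.7}
|\cE\cap I|^2\le\int_{\cE\cap I}w(\la)\,d\la\int_{\cE\cap I}\frac{d\la}{w(\la)}
\le\pi^2\mu_{\ac}(I)\,\nu(I).
\end{equation}
Multiplying \eqref{2.7} by $\mu(I)$ and using \eqref{2.6} proves \eqref{2.5}.

For the last assertion it suffices, by inner regularity, to show that $\mu(K)=0$
whenever $k\in\bbN$ and $K\subseteq\{d_\cE>1/k\}$ is compact with $|K|=0$. Let
$O\supseteq K$ be open. Each point of $K$ is the center of an open interval
$I\subseteq O$ with $|\cE\cap I|>|I|/k$. Among these intervals choose a finite
cover $I_1,\dots,I_N$ of $K$ with $N$ minimal. If three intervals share a point,
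one of them lies in the union of the other two, so no point belongs to more than
two of the $I_j$. By \eqref{2.5},
\[
\mu(K)\le\sum_{j=1}^N\mu(I_j)\le\pi^2k^2\sum_{j=1}^N\mu_{\ac}(I_j)
\le2\pi^2k^2\mu_{\ac}(O).
\]
The infimum of $\mu_{\ac}(O)$ over all open $O\supseteq K$ is $\mu_{\ac}(K)=0$.
\end{proof}

We apply this to the trace of the Weyl--Titchmarsh matrix.

\begin{lemma}\label{l2.5}
Let $\pm m_\pm$ be any Herglotz functions satisfying \eqref{2.4} on a weakly
homogeneous set $\cE\subseteq\bbR$, and let $\Omega$ be the measure of the
matrix $M$ in \eqref{A.3}. Then $d\Omega(\la)=W(\la)\,d\la$ on $\cE$, where the
$2\times2$ matrix $W(\la)$ is positive definite for a.e.\ $\la\in\cE$.
\end{lemma}

\begin{proof}
For a.e.\ $\la\in\cE$ we can write $m_\pm(\la+i0)=p\pm iq$ with $p\in\bbR$ and
$0\le q<\infty$. In fact $q>0$ a.e.\ on $\cE$, because the Herglotz function
$m_+-m_-$ has nonzero boundary values a.e. Substitution in \eqref{A.3} gives
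\begin{equation}\label{2.8}
M(\la+i0)=\frac{i}{2q}\begin{pmatrix}1&p\\p&p^2+q^2\end{pmatrix}
\quad\text{for a.e.\ }\la\in\cE.
\end{equation}
Thus Lemma \ref{l2.4} applies to $F=\tr M$ and shows that its measure
$\tr\Omega$ is absolutely continuous on $\cE$. Since $\Omega\ge0$, the same is
true of $\Omega$. By \eqref{A.2} and \eqref{2.8}, the density
$W=\pi^{-1}\Im M(\cdot+i0)\ge0$ has determinant $(2\pi)^{-2}$ a.e.\ on $\cE$.
\end{proof}

\begin{theorem}\label{t2.6}
Under Hypothesis \ref{h2.3}, the part of $H$ in the spectral subspace
$\ran\chi_\cE(H)$ is unitarily equivalent to multiplication by $\la$ in
$L^2(\cE;d\la)\otimes\bbC^2$. In particular, the spectrum of $H$ on $\cE$ is
purely absolutely continuous and has uniform multiplicity two. Moreover,
\begin{equation}\label{2.9}
\sigma_{\ac}(H)\supseteq\cE,\qquad
\sigma_{\sco}(H)\cap\cE=\sigma_{\pp}(H)\cap\cE=\emptyset.
\end{equation}
\end{theorem}

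\begin{proof}
By Theorem \ref{tA.2}, the part of $H$ in question is unitarily equivalent to
multiplication by $\la$ in $L^2(\cE;d\Omega)$. By Lemma \ref{l2.5}, the map
$f\mapsto W^{1/2}f$ is unitary from this space onto
$L^2(\cE;d\la)\otimes\bbC^2$, and it commutes with multiplication by $\la$. This
proves the first assertion and shows that $\cE$ contains no eigenvalue. Every
neighborhood of a point of $\cE$ meets $\cE$ in a set of positive measure, so
$\cE\subseteq\sigma_{\ac}(H)$.

Finally, by Hypothesis \ref{h2.3}\,$(ii)$, the set
$\cO=\bbR\setminus(\sigma_{\ess}(H)\setminus\cE)$ is an open neighborhood of
$\cE$. The spectrum in $\cO\setminus\cE$ is discrete, hence countable. The
singular continuous spectral measure of $H$ therefore vanishes on
$\cO\setminus\cE$ as well as on $\cE$, and so
$\sigma_{\sco}(H)\cap\cO=\emptyset$.
\end{proof}

Hypothesis \ref{h2.3}\,$(ii)$ was needed only in the last paragraph. Some
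thickness assumption on $\cE$ is necessary in Lemma \ref{l2.4}: reflectionless
measures with a singular part on $\cE$ are constructed by Nazarov, Volberg, and
Yuditskii \cite{NVY07} and by Li \cite{Li26}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflectionless CMV Operators}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\{\alpha_n\}_{n\in\bbZ}$ be a sequence in the open unit disk $\bbD$, and
put $\rho_n=(1-|\alpha_n|^2)^{1/2}$. The CMV operator is the unitary operator in
$\ell^2(\bbZ)$ given by
\begin{equation}\label{3.1}
U=\Big(\bigoplus_{n\text{ even}}\theta_n\Big)
\Big(\bigoplus_{n\text{ odd}}\theta_n\Big),\qquad
\theta_n=\begin{pmatrix}-\alpha_n&\rho_n\\ \rho_n&\ol{\alpha_n}\end{pmatrix},
\end{equation}
where $\theta_n$ acts on the coordinates $n-1$ and $n$. Its Weyl--Titchmarsh
functions $M_\pm$ at $n_0\in\bbZ$ are recalled in \eqref{B.1}. Their values on
$\dD$ are understood as radial limits.

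\begin{definition}\label{d3.1}
A set $\cE\subseteq\dD$ is $($weakly\,$)$ homogeneous if its lift
$\widehat\cE=\{t\in\bbR\,|\,e^{it}\in\cE\}$ is $($weakly\,$)$ homogeneous.
\end{definition}

\begin{definition}\label{d3.2}
The operator $U$ is reflectionless on $\cE$ if, for some $n_0\in\bbZ$,
\begin{equation}\label{3.2}
M_+(\zeta)=-\ol{M_-(\zeta)}\quad\text{for a.e.\ }\zeta\in\cE.
\end{equation}
\end{definition}

\begin{hypothesis}\label{h3.3}
The set $\cE\subseteq\dD$ is weakly homogeneous, and
\begin{enumerate}[$(i)$]
\item $U$ is reflectionless on $\cE$;
\item $\sigma_{\ess}(U)\setminus\cE$ is closed $($possibly empty$)$.
\end{enumerate}
\end{hypothesis}

This is implied by \cite[Hypothesis 3.3]{GZ09}. We pass to the upper half-plane
with the exponential map. It requires no gap in the spectrum, so the case
$\sigma_{\ess}(U)=\dD$ needs no separate treatment.

\begin{lemma}\label{l3.4}
Set $m_\pm(z)=iM_\pm(e^{iz})$ for $z\in\bbC_+$. Then $\pm m_\pm$ are Herglotz
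functions, and the measure $\Omega$ of the corresponding matrix \eqref{A.3} is
related to the measure $\wti\Omega$ of Theorem \ref{tB.1} by
\begin{equation}\label{3.3}
S^*d\Omega(t)\,S=2\,d\wti\Omega(e^{it}),\quad t\in[0,2\pi),
\qquad S=\diag(1,-i).
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\pm M_\pm$ are Carath\'eodory functions.
Comparing \eqref{A.3} with \eqref{B.2} gives $S^*M(z)S=i\wti M(e^{iz})$, and
hence $S^*[\Im M(z)]S=\Re\wti M(e^{iz})$. On the right-hand side insert
\eqref{B.3} and the partial fraction expansion
\[
\Re\frac{e^{it}+e^{iz}}{e^{it}-e^{iz}}=\Im\cot\frac{t-z}{2}
=\sum_{k\in\bbZ}\frac{2y}{(t+2\pi k-x)^2+y^2},\qquad z=x+iy.
\]
The result is the Poisson integral of the $2\pi$-periodic lift of $2\wti\Omega$,
so \eqref{3.3} follows from the uniqueness of the measure in \eqref{A.1}.
\end{proof}

\begin{theorem}\label{t3.5}
Under Hypothesis \ref{h3.3}, the part of $U$ in $\ran\chi_\cE(U)$ is unitarily
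equivalent to multiplication by $\zeta$ in $L^2(\cE;|d\zeta|)\otimes\bbC^2$. In
particular, the spectrum of $U$ on $\cE$ is purely absolutely continuous and has
uniform multiplicity two. Moreover,
\begin{equation}\label{3.4}
\sigma_{\ac}(U)\supseteq\cE,\qquad
\sigma_{\sco}(U)\cap\cE=\sigma_{\pp}(U)\cap\cE=\emptyset.
\end{equation}
\end{theorem}

\begin{proof}
The map $z\mapsto e^{iz}$ turns vertical limits into radial ones. Hence
\eqref{3.2} says that the functions $m_\pm$ of Lemma \ref{l3.4} satisfy
\eqref{2.4} on $\widehat\cE$. By Lemma \ref{l2.5} and \eqref{3.3}, the measure
$\wti\Omega$ is absolutely continuous on $\cE$, with a density that is positive
definite a.e. The proof of Theorem \ref{t2.6} now applies, with $\dD$ in place
of $\bbR$ and Theorem \ref{tB.1} in place of Theorem \ref{tA.2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflectionless Schr\"odinger Operators}\label{s4}
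%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $V\in L^\infty(\bbR)$ be real-valued, and let $H$ be the self-adjoint
operator in $L^2(\bbR)$ given by
\begin{equation}\label{4.1}
Hf=-f''+Vf,\qquad f\in H^2(\bbR).
\end{equation}
For $z\in\bbC_+$, let $\psi_\pm(z,\cdot)$ be nonzero solutions of
$-\psi''+V\psi=z\psi$ that are square integrable at $\pm\infty$. The
Weyl--Titchmarsh functions at $x_0\in\bbR$ are
\begin{equation}\label{4.2}
m_\pm(z)=\frac{\psi_\pm'(z,x_0)}{\psi_\pm(z,x_0)}.
\end{equation}

\begin{definition}\label{d4.1}
The operator $H$ is reflectionless on $\cE$ if the functions \eqref{4.2} satisfy
\eqref{2.4} for some $x_0\in\bbR$.
\end{definition}

\begin{hypothesis}\label{h4.2}
The set $\cE\subset\bbR$ is weakly homogeneous, and
\begin{enumerate}[$(i)$]
\item $H$ is reflectionless on $\cE$;
\item $\sigma_{\ess}(H)\setminus\cE$ is closed $($possibly empty$)$.
\end{enumerate}
\end{hypothesis}

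This is implied by \cite[Hypothesis 4.3]{GZ09}. Lemmas \ref{l2.4} and \ref{l2.5}
allow unbounded sets and infinite measures, so no change of variables is needed.

\begin{theorem}\label{t4.3}
Under Hypothesis \ref{h4.2}, the part of $H$ in $\ran\chi_\cE(H)$ is unitarily
equivalent to multiplication by $\la$ in $L^2(\cE;d\la)\otimes\bbC^2$. In
particular, the spectrum of $H$ on $\cE$ is purely absolutely continuous and has
uniform multiplicity two. Moreover, \eqref{2.9} holds.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{t2.6} used the operator only through \eqref{2.4}, the
closedness of $\sigma_{\ess}(H)\setminus\cE$, and Theorem \ref{tA.2}. All three
hold here.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on Herglotz Functions and on Jacobi and Schr\"odinger
Operators}\label{A}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Herglotz function is an analytic map of $\bbC_+$ into itself. A matrix-valued
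Herglotz function is an analytic function $M$ on $\bbC_+$ with
$\Im M=(M-M^*)/(2i)\ge0$.

\begin{theorem}[{see, e.g., \cite[Sects.\ 2, 5]{GT00}}]\label{tA.1}
Let $M$ be a scalar or matrix-valued Herglotz function.

$(i)$ There are a unique constant $D\ge0$ and a unique nonnegative, locally
finite Borel measure $\Omega$ on $\bbR$, called the measure of $M$, such that
\begin{equation}\label{A.1}
\Im M(x+iy)=Dy+\int_\bbR\frac{y\,d\Omega(\la)}{(\la-x)^2+y^2},
\qquad x\in\bbR,\ y>0.
\end{equation}

$(ii)$ The limit $M(\la+i0)=\lim_{y\downarrow0}M(\la+iy)$ exists and is finite
for a.e.\ $\la\in\bbR$, and the absolutely continuous part of $\Omega$ is
\begin{equation}\label{A.2}
d\Omega_{\ac}(\la)=\pi^{-1}\Im M(\la+i0)\,d\la.
\end{equation}
\end{theorem}

If $F$ is a scalar Herglotz function, then so is $-1/F$. Part $(ii)$, applied to
$-1/F$, shows that $F(\la+i0)\ne0$ a.e.

For Herglotz functions $\pm m_\pm$, the Weyl--Titchmarsh matrix is
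\begin{equation}\label{A.3}
M=\frac{1}{m_--m_+}
\begin{pmatrix}1&\frac12(m_++m_-)\\[1mm]
\frac12(m_++m_-)&m_+m_-\end{pmatrix}.
\end{equation}
Both $M$ and $\tr M$ are Herglotz functions, since
\[
\Im M=\frac{(\Im m_+)P_--(\Im m_-)P_+}{|m_--m_+|^2}>0,\qquad
P_\pm=\begin{pmatrix}1&\Re m_\pm\\ \Re m_\pm&|m_\pm|^2\end{pmatrix}.
\]

\begin{theorem}[{\cite[Ch.\ 2]{Te00}; \cite[Ch.\ 9]{CL55},
\cite[Sect.\ 2]{GZ06b}}]\label{tA.2}
Let $H$ and $m_\pm$ be given either by \eqref{2.1}, \eqref{2.2} or by
\eqref{4.1}, \eqref{4.2}. Then $\pm m_\pm$ are Herglotz functions, and $H$ is
unitarily equivalent to multiplication by $\la$ in $L^2(\bbR;d\Omega)$, where
$\Omega$ is the measure of the matrix \eqref{A.3}.
\end{theorem}

In the Jacobi case, our normalization corresponds to the cyclic pair
$e_0=\delta_{n_0}$, $e_1=-a(n_0)\delta_{n_0+1}$. The matrix with entries
$(e_j,(H-z)^{-1}e_k)$ agrees with $M(z)$ on the diagonal and differs from it by
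$-1/2$ off the diagonal, so the two have the same measure.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on Carath\'eodory Functions and on CMV Operators}\label{B}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Carath\'eodory function is an analytic map of $\bbD$ into the open right
half-plane. Replacing $\alpha_{n_0}$ by $1$ in \eqref{3.1} produces a direct sum
$U_-\oplus U_+$ of unitary operators acting on the coordinates $n\le n_0-1$ and
$n\ge n_0$. For $z\in\bbD$, put
\begin{align*}
f_+(z)&=\big(\delta_{n_0},(U_++z)(U_+-z)^{-1}\delta_{n_0}\big),\\
f_-(z)&=\big(\delta_{n_0-1},(U_-+z)(U_--z)^{-1}\delta_{n_0-1}\big).
\end{align*}
In terms of these and the original value of $\alpha_{n_0}$, the Weyl--Titchmarsh
functions of $U$ are
\begin{equation}\label{B.1}
M_+=f_+,\qquad
M_-=\frac{\Re(1+\alpha_{n_0})-i\Im(1-\alpha_{n_0})f_-}
{i\Im(1+\alpha_{n_0})-\Re(1-\alpha_{n_0})f_-}.
\end{equation}
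(In the corresponding formula of \cite{GZ09}, $m_-(\cdot,n_0-1)$ is to be read
as $-f_-$. This is the sign that makes $-M_-$ a Carath\'eodory function.) Define
\begin{equation}\label{B.2}
\wti M=\frac{1}{M_+-M_-}
\begin{pmatrix}1&\frac12(M_++M_-)\\[1mm]
-\frac12(M_++M_-)&-M_+M_-\end{pmatrix}.
\end{equation}

\begin{theorem}[{\cite[Sects.\ 2, 3, especially Lemma 3.6]{GZ06a}}]\label{tB.1}
The functions $\pm M_\pm$ are Carath\'eodory functions. There is a finite
nonnegative $2\times2$ matrix-valued measure $\wti\Omega$ on $\dD$ such that
$\Re\wti M=(\wti M+\wti M^*)/2$ is given by
\begin{equation}\label{B.3}
\Re\wti M(z)=\int_{\dD}\Re\frac{\zeta+z}{\zeta-z}\,d\wti\Omega(\zeta),
\qquad z\in\bbD,
\end{equation}
and $U$ is unitarily equivalent to multiplication by $\zeta$ in
$L^2(\dD;d\wti\Omega)$.
\end{theorem}

\end{document}
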